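\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Interpolation with zero boundary values]{Interpolation of Sobolev spaces with zero boundary values on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46E35; Secondary 46B70, 26D10, 31C15}

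\begin{document}

\begin{abstract}
For every triple $1\le r<p<q\le\infty$ we characterize the open sets $\Omega\subseteq\R^d$ on which $W^{1,p}_0(\Omega)$ is the real interpolation space between $W^{1,r}_0(\Omega)$ and $W^{1,q}_0(\Omega)$. For $q>d$ the necessary and sufficient condition is the $L^p$ Hardy inequality. For $q\le d$ it is a Hardy inequality whose weight is a Wiener-type integral of the $q$-capacity of the complement. The same condition governs the complex method whenever $q<\infty$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subseteq\R^d$ be an open set, let $F=\R^d\setminus\Omega$, and put $\delta(x)=\dist(x,F)$. For $1\le a<\infty$ we write $X_a=W^{1,a}_0(\Omega)$ for the closure of $C_c^\infty(\Omega)$ in $W^{1,a}(\R^d)$. The space $X_\infty=W^{1,\infty}_0(\Omega)$ consists of the bounded Lipschitz functions on $\R^d$ which vanish on $F$. Throughout the paper
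\[
1\le r<p<q\le\infty,\qquad \frac1p=\frac{1-\theta}r+\frac\theta q .
\]
The problem we address is to determine the sets $\Omega$ and the exponents for which the real or the complex interpolation identity
\begin{align}
\big(W^{1,r}_0(\Omega),W^{1,q}_0(\Omega)\big)_{\theta,p}&=W^{1,p}_0(\Omega),\label{eq:real}\\
\big[W^{1,r}_0(\Omega),W^{1,q}_0(\Omega)\big]_{\theta}&=W^{1,p}_0(\Omega)\label{eq:complex}
\end{align}
holds with equivalent norms.

The answer involves a rescaled Sobolev capacity. For a compact set $A$, $1<a<\infty$ and $\rho>0$ let
\[
C_{a,\rho}(A)=\inf\Big\{\rho^{-d}\int_{\R^d}\big(|v|^a+\rho^a|\nabla v|^a\big)\,dx:\ v\in\mathrm{Lip}_c(\R^d),\ v\ge1\text{ on }A\Big\}.
\]
We put $C_{\infty,\rho}(A)=1$ for $A\ne\emptyset$ and $C_{\infty,\rho}(\emptyset)=0$, and we define
\[
V(x)=V_{p,q}(x)=\int_0^1\frac{C_{q,\rho}\big(F\cap\overline B(x,\rho)\big)}{\rho^p}\,\frac{d\rho}\rho .
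\]

\begin{theorem}\label{th:main}
Let $\Omega\subseteq\R^d$ be any open set and let $1\le r<p<q\le\infty$. Then \eqref{eq:real} holds if and only if there is $C>0$ such that
\begin{equation}\label{eq:H}\tag{\textbf{H}}
\int_\Omega|u|^p\,V_{p,q}\,dx\le C\int_\Omega\big(|u|^p+|\nabla u|^p\big)\,dx,\qquad u\in C_c^\infty(\Omega).
\end{equation}
If $q<\infty$, then \eqref{eq:complex} is also equivalent to \eqref{eq:H}.
\end{theorem}

In particular, the validity of the identities does not depend on $r$. If $q>d$, then $1+V\approx1+\delta^{-p}$. For bounded $\Omega$ and $q>d$ the theorem therefore says that \eqref{eq:real} is equivalent to the classical Hardy inequality
\[
\int_\Omega\frac{|u|^p}{\delta^p}\,dx\le C\int_\Omega|\nabla u|^p\,dx,\qquad u\in C_c^\infty(\Omega).
\]
For $q\le d$ the condition does depend on $q$, see Example \ref{ex:q}.

For $\Omega=\R^d$ the identity \eqref{eq:real}, including $r=1$ and $q=\infty$, is due to DeVore and Scherer \cite{DS}. Spaces with boundary conditions have been studied mainly because of their role in elliptic and parabolic regularity theory. Griepentrog, Gr\"oger, Kaiser and Rehberg \cite{GGKR} treat Lipschitz configurations. Brewster, Mitrea, Mitrea and Mitrea \cite{BMMM}, Haller-Dintelmann, Jonsson, Knees and Rehberg \cite{HJKR}, and Bechtel and Egert \cite{BE} allow the functions to vanish on an Ahlfors regular set. The basic tool in this approach is a retraction which works for a whole range of exponents. Such a retraction need not exist when \eqref{eq:real} holds, see Example \ref{ex:plane}.

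The closest earlier work is that of Auscher, Badr, Haller-Dintelmann and Rehberg \cite{ABHR}. For a $(d-1)$-regular Dirichlet boundary they prove Hardy's inequality and deduce the interpolation identities from it by a Calder\'on--Zygmund decomposition; see also Badr \cite{Badr}. Thus for $q>d$ the sufficiency of \eqref{eq:H} is essentially known, and by a theorem of Lewis \cite{Lewis} it applies to all sets with uniformly $p$-fat complement. As far as we know, the literature contains only sufficient conditions. The new parts of Theorem \ref{th:main} are the necessity of \eqref{eq:H} for all $q$ and its sufficiency for $q\le d$. We make no claim about \eqref{eq:complex} for $q=\infty$.

Our second result shows that a lower bound on the size of $F$ is unavoidable if \eqref{eq:real} is required for all intermediate exponents. For $\tau\ge0$ we call $F$ \emph{$\tau$-thick} if its Hausdorff content satisfies $\mathcal H^\tau_\infty(F\cap\overline B(x,\rho))\ge c\rho^\tau$ for some $c>0$ and all $x\in F$, $0<\rho\le1$. Every set is $0$-thick.

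\begin{theorem}\label{th:scale}
Let $1\le r<q\le\infty$ and $q>d$. Then \eqref{eq:real} holds for every $p\in(r,q)$ if and only if $F$ is $\tau$-thick for every $0\le\tau<d-r$.
\end{theorem}

The necessity of \eqref{eq:H} is not a formal matter, because the interpolation norm of a single function does not control its Hardy integral (Example \ref{ex:lattice}). We test \eqref{eq:real} on cutoff functions and obtain a dichotomy for dyadic cubes: either $F$ has substantial $p$-capacity near the cube, or a weighted sum of $q$-capacities decreases after a bounded number of subdivisions. The inequality \eqref{eq:H} then follows by summing along chains of cubes and using the maximal function. The dichotomy is related to the one found by Koskela and Zhong \cite{KZ} for the dimension of the complement of a Hardy domain. For the sufficiency we correct the Lipschitz truncations of a function by capacitary cutoffs on Whitney cubes, and we combine all the corrections into a single barrier in $X_q$.

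Section \ref{sec:prelim} collects the notation and some standard facts. Theorem \ref{th:main} is proved in Section \ref{sec:proof} and illustrated in Section \ref{sec:ex}. Section \ref{sec:scale} contains the proof of Theorem \ref{th:scale}. In Section \ref{sec:mixed} we treat mixed boundary conditions with an arbitrary closed Dirichlet part.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sobolev spaces and interpolation}
We write $|Du|=|u|+|\nabla u|$ and $\|u\|_{1,a}=\||Du|\|_a$. The numbers
\[
\alpha=\frac pr-1>0,\qquad\beta=1-\frac pq\in(0,1]
\]
satisfy $\theta=\alpha/(\alpha+\beta)$. For the $K$-functional and the basic theory of interpolation we refer to \cite{BL}.

Compactly supported Lipschitz functions which vanish on $F$ belong to every $X_a$. Each $X_a$ is stable under multiplication by bounded Lipschitz functions. Its real-valued elements are stable under maxima and under composition with piecewise linear maps fixing $0$. Multiplying by cutoff functions of large balls we see that
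\begin{equation}\label{eq:incl}
X_q\cap W^{1,a}(\R^d)\subseteq X_a,\qquad 1\le a<q .
\end{equation}
If $q<\infty$, the same argument shows that a function in this intersection is the limit, in both norms, of one sequence from $C_c^\infty(\Omega)$.

By interpolating the map $u\mapsto(u,\nabla u)$ we embed the left-hand sides of \eqref{eq:real} and \eqref{eq:complex} in $W^{1,p}(\R^d)$. The space $X_r\cap X_q$ is dense in both of them, and it lies in $X_p$ by \eqref{eq:incl}. Hence, for every $\Omega$,
\begin{equation}\label{eq:easy}
(X_r,X_q)_{\theta,p}\hookrightarrow X_p,\qquad[X_r,X_q]_\theta\hookrightarrow X_p .
\end{equation}

We also need the following theorem of Peetre \cite{Peetre}. If the members of a Banach couple $(Y_0,Y_1)$ have Fourier types $s_0,s_1\in[1,2]$ and $1/s=(1-\theta)/s_0+\theta/s_1$, then $[Y_0,Y_1]_\theta\hookrightarrow(Y_0,Y_1)_{\theta,s'}$, where $s'$ is the conjugate exponent. A closed subspace of $L^a$, $1\le a<\infty$, has Fourier type $\min(a,a')$. Therefore, if $q<\infty$, then
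\begin{equation}\label{eq:peetre}
[X_r,X_q]_\theta\hookrightarrow(X_r,X_q)_{\theta,b}\quad\text{for some }b<\infty .
\end{equation}

\subsection{Cubes and capacities}
Cubes are closed. The side length of $Q$ is $l(Q)$, its concentric dilates are $\lambda Q$, and $f_Q$ is the mean of $f$ over $Q$. A partition of $Q$ is a finite family of cubes with disjoint interiors whose union is $Q$. We denote by $\cD$ the family of dyadic cubes with side length at most $1$, and by $M$ the non-centered maximal operator over cubes.

Let $1<a<\infty$. The capacity $C_{a,\rho}$ is monotone and finitely subadditive, and its definition gives
\begin{equation}\label{eq:scaling}
(\sigma/\rho)^d\,C_{a,\sigma}(A)\le C_{a,\rho}(A)\le(\sigma/\rho)^{d-a}\,C_{a,\sigma}(A),\qquad0<\sigma\le\rho .
\end{equation}
We have $C_{a,\rho}(A)\lesssim1$ if $\operatorname{diam}A\lesssim\rho$. Thus $V\lesssim\delta^{-p}\one_{\{\delta\le1\}}$. If $a>d$ and $A\neq\emptyset$, then $C_{a,\rho}(A)\gtrsim1$ by Morrey's inequality. This gives the relation $1+V\approx1+\delta^{-p}$ for $q>d$. We abbreviate
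\[
c_a(Q)=C_{a,l(Q)}(F\cap Q).
\]

\begin{lemma}\label{lem:cap}
Let $q<\infty$ and let $Q$ be a cube.
\begin{enumerate}
\item[(a)] For every $c>c_q(Q)$ there is a Lipschitz function $0\le v\le1$, supported in $2Q$ and equal to $1$ on $F\cap Q$, such that $|\{v>0\}|+l(Q)^q\int|\nabla v|^q\lesssim c|Q|$.
\item[(b)] We have $c_p(Q)\lesssim c_q(Q)$.
\item[(c)] If $z$ is Lipschitz, $z=1$ on $F\cap Q$ and $|z_Q|\le\frac12$, then $c_q(Q)\lesssim l(Q)^{q-d}\int_{2Q}|\nabla z|^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\one_Q\le\zeta\le\one_{2Q}$ with $|\nabla\zeta|\lesssim1/l(Q)$. For (a) take a function $v_0$ admissible for $c_q(Q)$ with energy less than $c$. Put $v=\zeta\min\{1,(2v_0-1)_+\}$ and note that $|\{v_0>\frac12\}|\le2^qc|Q|$. The same $v$ proves (b), since $t^p\le1+t^q$ for $t\ge0$ and $\nabla v=0$ a.e.\ on $\{v=0\}$. For (c) use the admissible function $2\zeta|z-z_Q|$ and the Poincar\'e inequality on $2Q$.
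\end{proof}

The next lemma is a version of the pointwise Hardy inequality of Haj\l asz \cite{Haj} and Kinnunen and Martio \cite{KM}.

\begin{lemma}\label{lem:pointwise}
Let $\tau\ge0$, let $Q$ be a cube, and let $\mu$ be a probability measure on $F\cap5Q$ with
\begin{equation}\label{eq:frostman}
\mu(B(y,\rho))\lesssim(\rho/l(Q))^\tau,\qquad y\in\R^d,\ \rho>0 .
\end{equation}
If $a\ge1$ and $a>d-\tau$, then for $u\in C_c^\infty(\Omega)$ and $x\in5Q$ we have
\[
|u(x)|\lesssim l(Q)\,M(|\nabla u|^a)(x)^{1/a}.
\]
\end{lemma}

\begin{proof}
We may assume that $l(Q)=1$. For $y\in5Q$ we have
\[
|u(y)-u_{5Q}|\lesssim\int_{5Q}\frac{|\nabla u(\xi)|}{|y-\xi|^{d-1}}\,d\xi\lesssim M(|\nabla u|)(y),
\]
so it remains to estimate $u_{5Q}$. The functions $f_k(\xi)=\mu(B(\xi,2^{-k}))$ satisfy $\|f_k\|_1\approx2^{-kd}$ and $\|f_k\|_\infty\lesssim2^{-k\tau}$. We integrate the first inequality above with respect to $\mu$. Since $u=0$ on $F$, H\"older's inequality yields
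\[
|u_{5Q}|\lesssim\sum_{2^{-k}\lesssim1}2^{k(d-1)}\int_{5Q}|\nabla u|f_k\lesssim\|\nabla u\|_{L^a(5Q)}\sum_{2^{-k}\lesssim1}2^{k(\frac{d-\tau}a-1)}\lesssim M(|\nabla u|^a)(x)^{1/a}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:thick}
If $F$ is $\tau$-thick for some $\tau>d-p$, then \eqref{eq:H} holds for every $q$. Indeed, let $0<\delta(x)\le1$, and let $Q$ be the cube of side length $\delta(x)$ centered at a point of $F$ nearest to $x$. Frostman's lemma provides a measure satisfying \eqref{eq:frostman}; for $\tau=0$ we take a Dirac mass. Hence $|u|/\delta\lesssim M(|\nabla u|^a)^{1/a}$ on $\{0<\delta\le1\}$ for some $a<p$, and the maximal theorem applies. In particular, \eqref{eq:H} always holds if $p>d$.
\end{remark}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\subsection{From interpolation to Hardy's inequality}\label{sec:nec}
In this subsection we assume that $p\le d$, that $q<\infty$, and that
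\begin{equation}\label{eq:embed}
X_p\hookrightarrow(X_r,X_q)_{\theta,b}\quad\text{for some }b<\infty .
\end{equation}
The constants may depend on $d,r,p,q,b$ and on the norm of this embedding.

\begin{lemma}\label{lem:thin}
There are $k_0\ge1$ and $\gamma_0>0$ with the following property. If $Q\in\cD$, $c_q(Q)<\gamma_0$, and $\cP$ is the partition of $Q$ into cubes of side length $2^{-k_0}l(Q)$, then
\[
\sum_{S\in\cP}c_q(S)\,l(S)^{d-p}\le2^{-p}c_q(Q)\,l(Q)^{d-p}.
\]
\end{lemma}

\begin{proof}
We rescale so that $l(Q)=1$. Let $c_q(Q)<c<\gamma_0$, and let $0\le z\le1$ be admissible for $c_q(Q)$ with energy less than $c$. If $\gamma_0=2^{-k_0d-q}$, then $z_S\le\frac12$ for all $S\in\cP$. By Lemma \ref{lem:cap}(c) and the bounded overlap of the cubes $2S$, the sum in question is at most $C2^{-k_0(q-p)}c$, where $C=C(d,q)$. We choose $k_0$ large and let $c\downarrow c_q(Q)$.
\end{proof}

The assumption \eqref{eq:embed} enters only through the next lemma.

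\begin{lemma}\label{lem:test}
For every $\eta>0$ there are $L\in\mathbb N$ and $\gamma>0$ with the following property. If $Q\in\cD$ and $C_{p,l(Q)}(F\cap3Q)<\gamma$, then $Q$ has a partition $\cP$ into dyadic cubes of side length at least $2^{-L}l(Q)$ such that
\[
\sum_{S\in\cP}c_q(S)\,l(S)^{d-p}\le\eta\,l(Q)^{d-p}.
\]
\end{lemma}

\begin{proof}
For a Lipschitz function $w$ which is supported in $3Q$ and vanishes on $F$ let
\[
\dot K(t,w)=\inf\big\{\|\nabla(w-g)\|_r+t\|\nabla g\|_q:\ g\in C_c^\infty(\Omega)\big\}.
\]
By the approximation stated after \eqref{eq:incl} we have $\dot K(t,w)\le K(t,w;X_r,X_q)$. Moreover $\|w\|_{1,p}\lesssim\|\nabla w\|_p$, because $l(Q)\le1$. So \eqref{eq:embed} gives
\begin{equation}\label{eq:dotK}
\int_0^\infty\big(t^{-\theta}\dot K(t,w)\big)^b\,\frac{dt}t\lesssim\|\nabla w\|_p^b .
\end{equation}
This inequality is invariant under a simultaneous dilation of $\Omega$, $Q$ and $w$. We may therefore assume that $l(Q)=1$. Let $\eps\in(0,1)$ be small. The implicit constants in this proof do not depend on $\eps$, $L$ or $\gamma$.

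Fix a smooth $\phi$ with $\one_Q\le\phi\le\one_{3Q}$. Let $0\le v\le1$ be admissible for $C_{p,1}(F\cap3Q)$ with energy less than $\gamma\le1$, and put $w=\phi(1-v)$. Then $\|\nabla w\|_p\lesssim1$, and \eqref{eq:dotK} implies
\[
\sum_{k\in\Z}\big(2^{k\alpha}\dot K(2^{-k(\alpha+\beta)},w)\big)^b\lesssim1 .
\]
If $L=L(\eps)$ is large enough, then $2^{-L\beta/2}\le\eps$ and some term with $L/2\le k\le L$ is smaller than $\eps^b$. For this $k$ and $\rho=2^{-k}$ there is $g\in C_c^\infty(\Omega)$ with
\[
\|\nabla(w-g)\|_r\le\eps\rho^\alpha,\qquad\|\nabla g\|_q\le\eps\rho^{-\beta}.
\]
We take $\gamma=(\eps2^{-L\alpha})^p$. Then $\|\nabla(\phi v)\|_r\lesssim\gamma^{1/p}\le\eps\rho^\alpha$. Also $\|\nabla\phi\|_q\lesssim1\le\eps\rho^{-\beta}$. Thus the function $z=\phi-g=\phi v+(w-g)$ equals $1$ on $F\cap Q$ and satisfies
\begin{equation}\label{eq:z}
\int|\nabla z|^r\lesssim\eps^r\rho^{p-r},\qquad\int|\nabla z|^q\lesssim\eps^q\rho^{p-q}.
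\end{equation}

Let $\mathcal R$ be the family of maximal dyadic cubes $R\subseteq Q$ such that $l(R)\ge\rho$ and
\begin{equation}\label{eq:stop}
\int_R|\nabla z|^r>\eps^{r/2}\rho^{p-r}l(R)^{d-p}.
\end{equation}
Since $c_q(R)\lesssim1$, we get from \eqref{eq:z} that $\sum_{R\in\mathcal R}c_q(R)l(R)^{d-p}\lesssim\eps^{r/2}$.

Let $\mathcal S$ consist of the dyadic subcubes of $Q$ of side length $\rho$ which lie in no cube of $\mathcal R$. If $S\in\mathcal S$, then \eqref{eq:stop} fails for every dyadic $P$ with $S\subseteq P\subseteq Q$. The Poincar\'e inequality along this chain gives
\[
|z_S-z_Q|\lesssim\sum_{S\subseteq P\subseteq Q}l(P)\big((|\nabla z|^r)_P\big)^{1/r}\le\eps^{1/2}\sum_{S\subseteq P\subseteq Q}\Big(\frac\rho{l(P)}\Big)^\alpha\lesssim\eps^{1/2}.
\]
As $r<d$ and $z$ has compact support, the Sobolev inequality gives $|z_Q|\lesssim\|\nabla z\|_r\lesssim\eps$. Hence $|z_S|\le\frac12$ if $\eps$ is small. By Lemma \ref{lem:cap}(c) and \eqref{eq:z},
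\[
\sum_{S\in\mathcal S}c_q(S)\rho^{d-p}\lesssim\rho^{q-p}\int|\nabla z|^q\lesssim\eps^q .
\]
The partition $\cP=\mathcal R\cup\mathcal S$ has the required property if $\eps$ is small enough.
\end{proof}

We fix $L$ and $\gamma$ corresponding to $\eta=2^{-p}\gamma_0$, and we may assume that $L\ge k_0$. Put
\[
\kappa(Q)=\min\{1,c_q(Q)/\gamma_0\}\approx c_q(Q),\qquad m(Q)=\kappa(Q)\,l(Q)^{d-p}.
\]
We call $Q\in\cD$ \emph{light} if it has a partition $\cP(Q)$ into dyadic cubes $S$ with $2^{-L}l(Q)\le l(S)<l(Q)$ such that
\begin{equation}\label{eq:light}
\sum_{S\in\cP(Q)}m(S)\le2^{-p}m(Q).
\end{equation}
We fix one such partition for each light cube. The other cubes of $\cD$ are called \emph{heavy}. If $\kappa(Q)<1$, then $Q$ is light by Lemma \ref{lem:thin}. If $\kappa(Q)=1$ and Lemma \ref{lem:test} applies to $Q$, then the resulting partition satisfies \eqref{eq:light}, and it differs from $\{Q\}$ because $m(Q)>0$. Consequently,
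\begin{equation}\label{eq:heavy}
\kappa(Q)=1\quad\text{and}\quad C_{p,l(Q)}(F\cap3Q)\ge\gamma\qquad\text{for every heavy }Q .
\end{equation}

By a \emph{round of subdivision} of a family of cubes we mean that every light cube $Q$ in it is replaced by the cubes of $\cP(Q)$. Starting from $P\in\cD$, after $N$ rounds we obtain a partition $\cP_N(P)$ of $P$ such that
\begin{equation}\label{eq:rounds}
\min_{S\in\cP_N(P)}l(S)\ge2^{-NL}l(P),\qquad\sum_{S\in\cP_N(P),\ S\text{ light}}m(S)\le2^{-pN}m(P).
\end{equation}

We now show that the capacity bound in \eqref{eq:heavy} improves itself. This is an analogue of Lewis's theorem on uniformly fat sets \cite{Lewis}, but here the bound is available only on the heavy cubes.

\begin{lemma}\label{lem:improve}
There is $\tau>d-p$ such that for every heavy cube $Q$ the set $F\cap5Q$ carries a probability measure satisfying \eqref{eq:frostman}, with a constant independent of $Q$.
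\end{lemma}

\begin{proof}
\textbf{Step 1.} We claim that there is $L'\in\mathbb N$ such that every heavy $Q$ admits a family $\mathcal G(Q)$ of heavy cubes $S\subseteq3Q$ with pairwise disjoint dilates $5S$ and
\begin{equation}\label{eq:children}
2^{-L'}\le\frac{l(S)}{l(Q)}\le\frac14,\qquad\sum_{S\in\mathcal G(Q)}l(S)^{d-p}\ge2\,l(Q)^{d-p}.
\end{equation}
We rescale so that $l(Q)=1$. Let $J$ be a large integer; the implicit constants below do not depend on it. Put $k_1=2$. Given $k_j$, choose $N_j$ with $3^d2^{dk_j}2^{-pN_j}\le J^{-p}$ and put $k_{j+1}=k_j+N_jL+1$. These numbers do not depend on $Q$.

For $1\le j\le J$ we divide $3Q$ into dyadic cubes of side length $2^{-k_j}$ and perform $N_j$ rounds of subdivision. Let $\mathcal F_j$ be the family of heavy cubes in the resulting partition, and let $Z_j$ be the union of the sets $F\cap S$ over its light cubes $S$. By \eqref{eq:scaling}, Lemma \ref{lem:cap}(b) and \eqref{eq:rounds}, with the sums taken over these light cubes,
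\begin{equation}\label{eq:Zj}
C_{p,1}(Z_j)\le\sum c_p(S)\,l(S)^{d-p}\lesssim\sum m(S)\le J^{-p}.
\end{equation}
By the Vitali covering lemma there is $\mathcal G_j\subseteq\mathcal F_j$ such that the cubes $5S$, $S\in\mathcal G_j$, are disjoint and the cubes $15S$ cover $\bigcup\mathcal F_j$. Suppose that $\sum_{S\in\mathcal G_j}l(S)^{d-p}<2$ for every $j\le J$. Define
\[
v_j(x)=\max_{S\in\mathcal G_j}\Big(1-\frac{\dist(x,15S)}{l(S)}\Big)_+,\qquad v=\frac1J\sum_{j=1}^Jv_j ,
\]
with $v_j=0$ if $\mathcal G_j$ is empty. Then $\int|\nabla v_j|^p\lesssim1$. Almost everywhere, $|\nabla v_j|$ equals either $0$ or $2^k$ with $k_j\le k<k_{j+1}$. The nonzero numbers among $|\nabla v_1(x)|,\dots,|\nabla v_J(x)|$ are thus distinct powers of $2$, and their sum is at most twice the largest of them. It follows that
\[
\int|\nabla v|^p\le\frac{2^p}{J^p}\sum_{j=1}^J\int|\nabla v_j|^p\lesssim J^{1-p}.
\]
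Since $v$ is supported in $7Q$, we also have $\int v^p\lesssim J^{1-p}$. Now $v=1$ on the compact set $Z=\bigcap_{j\le J}\bigcup\mathcal F_j$, and $F\cap3Q\subseteq Z\cup Z_1\cup\dots\cup Z_J$. By \eqref{eq:heavy} and \eqref{eq:Zj} we obtain $\gamma\lesssim J^{1-p}$, which is false for large $J$. For such $J$ one of the families $\mathcal G_j$ satisfies \eqref{eq:children} with $L'=k_{J+1}$.

\textbf{Step 2.} Let $\tau=d-p+1/L'$. By \eqref{eq:children} we have $\sum_{S\in\mathcal G(Q)}l(S)^\tau\ge l(Q)^\tau$, and $5S\subseteq4Q$ for $S\in\mathcal G(Q)$. We iterate Step 1 starting from $Q$. We give $Q$ the mass $1$, and we divide the mass of each cube $P$ among the cubes $S\in\mathcal G(P)$ in proportion to $l(S)^\tau$. In each generation the cubes $5S$ are disjoint. Hence we obtain a probability measure $\mu$ on the resulting Cantor set, and $\mu(5S)\le(l(S)/l(Q))^\tau$ for every cube $S$ of the construction. Heavy cubes meet the closed set $F$, so the Cantor set is contained in $F\cap5Q$.

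It suffices to check \eqref{eq:frostman} for $y$ in the Cantor set and $\rho<l(Q)/2$. The point $y$ lies in $4S$ for one cube $S$ of each generation. Take the last of these with $l(S)>2\rho$. Then $B(y,\rho)\subseteq5S$ and $l(S)\le2^{L'+1}\rho$, which gives \eqref{eq:frostman}.
\end{proof}

\begin{proposition}\label{prop:nec}
If $p\le d$, $q<\infty$ and \eqref{eq:embed} holds, then \eqref{eq:H} holds.
\end{proposition}

\begin{proof}
Let $u\in C_c^\infty(\Omega)$. Choose $a$ with $\max\{1,d-\tau,\frac{dp}{d+p}\}<a<p$, and put
\[
G=M(|Du|^a)^{1/a},\qquad G^*(Q)=\inf_QG,\qquad U(Q)=\big((|u|^p)_{3Q}\big)^{1/p},\qquad I(Q)=m(Q)U(Q)^p .
\]
By the maximal theorem $\|G\|_p\lesssim\|u\|_{1,p}$. By the Sobolev--Poincar\'e inequality,
\begin{equation}\label{eq:SP}
\big((|u-u_{3Q}|^p)_{3Q}\big)^{1/p}\lesssim l(Q)\,G^*(Q).
\end{equation}

We define a forest $\cT\subseteq\cD$. Its roots are the dyadic cubes of side length $1$. The successors of a light cube $Q\in\cT$ are the cubes of $\cP(Q)$, and the successors of a heavy cube are its $2^d$ dyadic children. Every $Q'\in\cD$ lies in a smallest $Q\in\cT$, and then $l(Q')\ge2^{-L}l(Q)$. By subadditivity and \eqref{eq:scaling},
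\[
V\lesssim\sum_{Q'\in\cD}\frac{c_q(Q')}{l(Q')^p}\one_{3Q'}\lesssim\sum_{Q\in\cT}\frac{\kappa(Q)}{l(Q)^p}\one_{3Q}.
\]
Hence $\int|u|^pV\lesssim\sum_{Q\in\cT}I(Q)$. This sum has finitely many nonzero terms, since the support of $u$ is a compact subset of $\Omega$.

Let $Q$ be heavy. Lemmas \ref{lem:improve} and \ref{lem:pointwise} give
\begin{equation}\label{eq:pw}
|u(x)|\lesssim l(Q)\,G(x),\qquad x\in5Q .
\end{equation}
So at a point $x$ with $u(x)\ne0$ all heavy cubes with $x\in3Q$ satisfy $l(Q)\gtrsim|u(x)|/G(x)$. Summing a geometric series we get
\[
\sum_{Q\text{ heavy}}I(Q)\le\int|u(x)|^p\sum_{Q\text{ heavy}}\frac{\one_{3Q}(x)}{l(Q)^p}\,dx\lesssim\int G^p .
\]

It remains to consider the family $\cL$ of light cubes of $\cT$. If $Q\in\cL$ and $S\in\cP(Q)$, then $3S\subseteq3Q$ and $l(S)\approx l(Q)$. Thus \eqref{eq:SP} gives $U(S)\le U(Q)+Cl(Q)G^*(Q)$. Together with \eqref{eq:light} this yields
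\begin{equation}\label{eq:recursion}
\sum_{S\in\cP(Q)}I(S)\le\tfrac12I(Q)+C\kappa(Q)|Q|\,G^*(Q)^p .
\end{equation}
Suppose that $Q\in\cL$ is a root or a successor of a heavy cube. Then $|u_{3Q}|\lesssim l(Q)G^*(Q)$. For a root this holds because $l(Q)=1$. In the other case it follows from \eqref{eq:pw} and the inequality $|u(x)-u_{3Q}|\lesssim l(Q)G(x)$, $x\in Q$. By \eqref{eq:SP} we get $I(Q)\lesssim\kappa(Q)|Q|G^*(Q)^p$ for such $Q$. Every other cube of $\cL$ is a successor of a light cube. We sum \eqref{eq:recursion} over $\cL$ and absorb, obtaining
\begin{equation}\label{eq:lightsum}
\sum_{Q\in\cL}I(Q)\lesssim\sum_{Q\in\cL}\kappa(Q)|Q|\,G^*(Q)^p .
\end{equation}

For $Q\in\cT$ consider the difference $\kappa(Q)|Q|-\sum_S\kappa(S)|S|$, where $S$ runs over the successors of $Q$. If $Q$ is heavy, it is nonnegative because $\kappa(Q)=1$. If $Q$ is light, it is at least $\frac12\kappa(Q)|Q|$ by \eqref{eq:light}, since $\kappa(S)|S|\le l(Q)^pm(S)$. By telescoping,
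\[
\sum_{Q\in\cL,\ Q\subseteq P}\kappa(Q)|Q|\le2|P|,\qquad P\in\cT .
\]
Given $\lambda>0$, we apply this to the maximal cubes $P\in\cT$ with $G^*(P)>\lambda$ and obtain
\[
\sum_{Q\in\cL,\ G^*(Q)>\lambda}\kappa(Q)|Q|\le2|\{G>\lambda\}| .
\]
Integration against $p\lambda^{p-1}d\lambda$ bounds the sum on the right of \eqref{eq:lightsum} by $2\int G^p$. This proves \eqref{eq:H}.
\end{proof}

\subsection{From Hardy's inequality to interpolation}
In this subsection $\Omega$ is arbitrary, and the constants depend only on $d,r,p,q$.

\begin{proposition}\label{prop:suf}
For every $u\in C_c^\infty(\Omega)$ we have
\[
\|u\|^p_{(X_r,X_q)_{\theta,p}}\lesssim\|u\|_{1,p}^p+\int|u|^pV .
\]
If $q<\infty$, then the same bound holds for the norm of $[X_r,X_q]_\theta$.
\end{proposition}

\begin{proof}
We may assume that $u$ is real-valued and that the right-hand side equals $1$. We start from the Lipschitz truncation of Acerbi and Fusco \cite{AF}. Let $G=M(|Du|)$, so that $\|G\|_p\lesssim1$. We have $|u|\le G$ and $|u(x)-u(y)|\lesssim|x-y|(G(x)+G(y))$. Hence, for $j\in\Z$, there is a function $u_j$ on $\R^d$ such that
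\[
u_j=u\ \text{ on }\{G\le2^j\},\qquad|u_j|\le2^j,\qquad\operatorname{Lip}(u_j)\le C_02^j ,
\]
where $C_0=C_0(d)\ge1$. The functions $u_j$ have compact supports, $u_j=u$ for large $j$, and
\begin{equation}\label{eq:trunc}
|Du_j|\lesssim\min\{2^j,G\}\quad\text{a.e.}
\end{equation}
They need not vanish on $F$. In Steps 1--3 we assume that $q<\infty$.

\textbf{Step 1.} We correct $u_j$ near $F$. The function $\sigma_j=|u_j|/(10\sqrt d\,C_02^j)$ and its Lipschitz constant are both at most $1/(10\sqrt d)$. Let $\mathcal W_j$ be the family of maximal dyadic cubes $Q$ with $l(Q)\le\min_Q\sigma_j$. These cubes cover $\{u_j\ne0\}$, and by maximality
\[
\tfrac12l(Q)\le\sigma_j\le3l(Q)\quad\text{on }2Q,\qquad Q\in\mathcal W_j .
\]
In particular the cubes $2Q$ form a locally finite family in $\{u_j\ne0\}$. If $x\in Q\in\mathcal W_j$, then $Q\subseteq\overline B(x,\sqrt d\,\sigma_j(x))$, so \eqref{eq:scaling} gives
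\[
c_q(Q)\lesssim\int_{\sqrt d\,\sigma_j(x)}^{2\sqrt d\,\sigma_j(x)}C_{q,\rho}\big(F\cap\overline B(x,\rho)\big)\,\frac{d\rho}\rho .
\]
Fix $x$ and consider the indices $j$ with $G(x)\le2^j$. For them $u_j(x)=u(x)$, so the intervals of integration are non-overlapping subintervals of $(0,1)$, and $2^j\approx|u(x)|/\rho$ on the $j$-th one. On $\{G>2^j\}$ we use only that $c_q(Q)\lesssim1$. Integrating in $x$ we find that
\begin{equation}\label{eq:cost}
\sum_{j\in\Z}2^{jp}\sum_{Q\in\mathcal W_j}c_q(Q)|Q|\lesssim\sum_{j\in\Z}2^{jp}|\{G>2^j\}|+\int|u|^pV\lesssim1 .
\end{equation}

For $Q\in\mathcal W_j$ choose $c_{j,Q}>c_q(Q)$ so close to $c_q(Q)$ that the numbers $E_j=\sum_{Q\in\mathcal W_j}c_{j,Q}|Q|$ still satisfy $\sum_j2^{jp}E_j\lesssim1$. Let $v_{j,Q}$ be given by Lemma \ref{lem:cap}(a), and put
\[
v_j=\sup_{Q\in\mathcal W_j}v_{j,Q},\qquad\varphi_j=|u_j|(1-v_j),\qquad O_j=\{G>2^j\}\cup\{v_j>0\},
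\]
with $v_j=0$ if $\mathcal W_j$ is empty. Then
\begin{equation}\label{eq:Oj}
\sum_{j\in\Z}2^{jp}|O_j|\lesssim1 .
\end{equation}
The function $\varphi_j$ is locally Lipschitz on $\{u_j\ne0\}$, and it vanishes on $F\cup\{u_j=0\}$. For $\eps>0$ the function $(\varphi_j-\eps)_+$ is Lipschitz with compact support in $\Omega$. Moreover $|u_j|\lesssim2^jl(Q)$ on $2Q$. Letting $\eps\to0$ we conclude that $\varphi_j\in X_q$ and
\[
\|\varphi_j\|_{1,q}^q\lesssim\int\min\{2^j,G\}^q+2^{jq}E_j .
\]
Since $\beta q=q-p$, it follows that $\sum_j\|2^{-j\beta}\varphi_j\|_{1,q}^q\lesssim1$. We define the barrier
\[
\Phi=c_\beta\sup_{j\in\Z}2^{-j\beta}\varphi_j,\qquad c_\beta=\sum_{i\ge0}2^{-i\beta}.
\]
Because $|D\max\{f,g\}|^q\le|Df|^q+|Dg|^q$ a.e., the finite maxima are bounded in the reflexive space $X_q$. Therefore $\Phi\in X_q$ and $\|\Phi\|_{1,q}\lesssim1$.

\textbf{Step 2.} The gradients of the functions $\varphi_j$ may overlap badly. We use $\Phi$ to make new corrections whose gradients can be summed pointwise. Let
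\[
A_j=\sum_{i\ge j}2^{-i\beta}|u_i| .
\]
These are compactly supported Lipschitz functions. As $0<\beta<1$, the bound \eqref{eq:trunc} gives
\begin{equation}\label{eq:Aj}
|\nabla A_j|\le\sum_{i\in\Z}2^{-i\beta}|Du_i|\lesssim G^{1-\beta}=G^{p/q}.
\end{equation}
Let $\psi(t)=\min\{1,(2t-1)_+\}$. We put $g_j=u_j\,\psi(\Phi/A_j)$ where $A_j>0$, and $g_j=0$ where $A_j=0$.

For $\eps>0$ the function $u_j\psi(\Phi/(A_j+\eps))$ belongs to $X_q$, and its gradient is bounded by
\[
|\nabla u_j|+\frac{2|u_j|}{A_j+\eps}\big(|\nabla\Phi|+|\nabla A_j|\big)\one_{\{\Phi\le A_j+\eps\le2\Phi\}} .
\]
Since $|u_j|\le2^{j\beta}A_j$, these bounds are dominated by a fixed function in $L^q$. Passing to the weak limit as $\eps\to0$ we see that $g_j\in X_q$ and
\[
2^{-j\beta}|Dg_j|\le2^{-j\beta}|Du_j|+2\,\frac{A_j-A_{j+1}}\Phi\big(|\nabla\Phi|+|\nabla A_j|\big)\one_{\{0<A_j\le2\Phi\}} .
\]
The sequence $(A_j)$ is nonnegative and nonincreasing, so $\sum_{j:\,A_j\le2\Phi}(A_j-A_{j+1})\le2\Phi$. With \eqref{eq:Aj} we obtain
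\[
h:=\sum_{j\in\Z}2^{-j\beta}|Dg_j|\lesssim G^{p/q}+|\nabla\Phi|,\qquad\|h\|_q\lesssim1 .
\]

Outside $O_j$ we have $u_i=u$ for all $i\ge j$, and $\varphi_j=|u|$. There $A_i\le A_j=c_\beta2^{-j\beta}|u|\le\Phi$, and so $g_i=u$ for all $i\ge j$. Thus $w_j=g_{j+1}-g_j$ and its gradient vanish a.e.\ outside $O_j$. Let $\Lambda=\sup_j2^j\one_{O_j}$; by \eqref{eq:Oj} we have $\|\Lambda\|_p\lesssim1$. Then
\[
\sum_j2^{-j\beta}|Dw_j|\lesssim h,\qquad\sum_j2^{j\alpha}|Dw_j|\lesssim\Lambda^{\alpha+\beta}h .
\]
Since $\alpha+\beta=p(\frac1r-\frac1q)$, H\"older's inequality gives
\begin{equation}\label{eq:uncond}
\Big\|\sum_j2^{j\alpha}|Dw_j|\Big\|_r+\Big\|\sum_j2^{-j\beta}|Dw_j|\Big\|_q\lesssim1 .
\end{equation}
By \eqref{eq:incl} we have $w_j\in X_r\cap X_q$. The series $\sum_{j\ge0}w_j$ converges in $X_r$. Furthermore $g_j\to u$ in measure as $j\to\infty$, and $g_j\to0$ in $X_q$ as $j\to-\infty$. Therefore
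\begin{equation}\label{eq:series}
u=\sum_{j\in\Z}w_j\quad\text{in }X_r+X_q .
\end{equation}

\textbf{Step 3.} For $0\le\operatorname{Re}\zeta\le1$ consider
\[
f(\zeta)=e^{(\zeta-\theta)^2}\sum_{j\in\Z}2^{j((1-\zeta)\alpha-\zeta\beta)}w_j .
\]
The partial sums belong to Calder\'on's space $\mathcal F(X_r,X_q)$ of analytic functions on the strip. By \eqref{eq:uncond} and dominated convergence they form a Cauchy sequence there, and the limit has norm $\lesssim1$. Since $(1-\theta)\alpha=\theta\beta$, we have $f(\theta)=u$ by \eqref{eq:series}. This proves the bound for the complex method.

\textbf{Step 4.} We turn to the real method. Let $x_j=2^{j\alpha}\|w_j\|_{1,r}$ and $y_j=2^{-j\beta}\|w_j\|_{1,q}$. If $q<\infty$, then $\sum_j(x_j^r+y_j^q)\lesssim1$ by \eqref{eq:uncond}.

If $q=\infty$, we replace Steps 1 and 2 by the usual truncation with the distance function, cf.\ \cite{ABHR,AP}. With $\delta_1=\min\{\delta,1\}$ we put
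\[
g_j=\max\big\{-2^j\delta_1,\min\{u_j,2^j\delta_1\}\big\}\in X_\infty,\qquad O_j=\{G>2^j\}\cup\{|u|>2^j\delta_1\},
\]
and again $w_j=g_{j+1}-g_j$. Then \eqref{eq:Oj} holds, because $\delta_1^{-p}\approx1+V$. Also $g_j=u$ outside $O_j$, $|Dg_j|\lesssim2^j$, and $|Dw_j|\lesssim2^j\one_{O_j}$. So \eqref{eq:series} holds, $\sum_jx_j^r\lesssim1$, and $\sup_jy_j\lesssim1$.

In both cases we fix $0<\eps<\min\{\alpha,\beta\}$ and define
\[
e_j=\sum_{i\in\Z}2^{-\eps|i-j|}(x_i^r+y_i^q),\qquad t_j=2^{-j(\alpha+\beta)}e_j^{\frac1r-\frac1q},
\]
omitting $y_i^q$ when $q=\infty$. Then $e_j>0$, $\sum_je_j\lesssim1$, and $2^{\alpha+\beta-\eps}\le t_j/t_{j+1}\le2^{\alpha+\beta+\eps}$. By \eqref{eq:series},
\[
K(t_j,u;X_r,X_q)\le\sum_{i\ge j}2^{-i\alpha}x_i+t_j\sum_{i<j}2^{i\beta}y_i\lesssim2^{-j\alpha}e_j^{1/r}+t_j2^{j\beta}e_j^{1/q}=2\,t_j^\theta e_j^{1/p}.
\]
Hence $\|u\|^p_{(X_r,X_q)_{\theta,p}}\approx\sum_j\big(t_j^{-\theta}K(t_j,u;X_r,X_q)\big)^p\lesssim1$.
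\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Assume \eqref{eq:H}. By Proposition \ref{prop:suf} and density, $X_p$ embeds in $(X_r,X_q)_{\theta,p}$, and also in $[X_r,X_q]_\theta$ if $q<\infty$. The reverse embeddings are \eqref{eq:easy}.

For the converse we may assume that $p\le d$, by Remark \ref{rem:thick}. Let $q<\infty$. Each of \eqref{eq:real} and \eqref{eq:complex} implies \eqref{eq:embed}, the latter by \eqref{eq:peetre}. So Proposition \ref{prop:nec} gives \eqref{eq:H}.

Finally, let $q=\infty$ and assume \eqref{eq:real}. Choose $d<\tilde q<\infty$ and put $\vartheta=1-r/\tilde q$. By \eqref{eq:easy} the space $Y=(X_r,X_\infty)_{\vartheta,\tilde q}$ embeds in $X_{\tilde q}$. The reiteration theorem \cite[Theorem 3.5.3]{BL} yields
\[
X_p=(X_r,X_\infty)_{\theta,p}=(X_r,Y)_{\theta/\vartheta,p}\hookrightarrow(X_r,X_{\tilde q})_{\theta/\vartheta,p}.
\]
This is \eqref{eq:embed} for the triple $(r,p,\tilde q)$. Since $1+V_{p,\tilde q}\approx1+V_{p,\infty}$, we obtain \eqref{eq:H}.
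\end{proof}

\begin{remark}
For $p\le d$ and $q<\infty$ the proof shows that the conclusion of Lemma \ref{lem:test} is another equivalent form of \eqref{eq:real}. It involves only the capacities of the parts of $F$ lying in cubes.
\end{remark}

\section{Examples}\label{sec:ex}

We recall the following facts for $1<a\le d$, see \cite{AH}. A set of $\sigma$-finite $\mathcal H^{d-a}$ measure has zero $a$-capacity, and a set of dimension greater than $d-a$ has positive $a$-capacity. If $F$ has zero $a$-capacity, then $X_a=W^{1,a}(\R^d)$. We also note that \eqref{eq:H} extends to all $u\in X_p$ by Fatou's lemma.

\begin{example}\label{ex:plane}
Let $F=\R^k\times\{0\}$ with $0\le k\le d-2$. If $p\ne d-k$, then the classical Hardy inequality in $\R^{d-k}\setminus\{0\}$ gives \eqref{eq:H} for every $q$. If $p=d-k$, then $X_p=W^{1,p}(\R^d)$. On the other hand, a $k$-dimensional disc has positive $q$-capacity, so $V\approx\delta^{-p}$ near $F$ and $V$ is not locally integrable. Thus \eqref{eq:real} holds exactly when $p\ne d-k$.

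If $r<d-k<q$, then no operator projects boundedly both $W^{1,r}(\R^d)$ onto $X_r$ and $W^{1,q}(\R^d)$ onto $X_q$. Indeed, such a projection would give \eqref{eq:real} for all $p\in(r,q)$.
\end{example}

\begin{example}\label{ex:q}
Let $1<p<q_0<d$, and let $E\subset[0,1]^d$ be a compact set with $0<\mathcal H^{d-q_0}(E)<\infty$. Take disjoint cubes $Q_j$ of side length $2^{-j}$ which converge to the origin. Divide $Q_j$ into $j^d$ equal cubes and place a rescaled copy of $E$ in each of them. Let $F$ consist of all these copies and the origin.

If $p<q\le q_0$, then $V=0$. If $q>q_0$, then $V\gtrsim(j2^j)^p$ on $Q_j$ for large $j$. Since $X_p=W^{1,p}(\R^d)$, bump functions adapted to $Q_j$ violate \eqref{eq:H}. Hence \eqref{eq:real} holds exactly when $q\le q_0$.
\end{example}

\begin{example}\label{ex:lattice}
The inequality of Proposition \ref{prop:suf} cannot be reversed with a constant independent of $\Omega$. Let $p<d$, $q=\infty$ and $F=\eps\Z^d$ with small $\eps$. Fix a nonzero $u\in C_c^\infty(\R^d)$. It belongs to $X_r\cap X_p$, and $(\int|u|^pV)^{1/p}\gtrsim\eps^{-1}$. For $t\le1$ we cut $u$ off in the balls of radius $\eps t^{r/d}/4$ centered at the points of $F$. Together with the trivial decomposition this gives
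\[
K(t,u;X_r,X_\infty)\lesssim\min\{1,\eps^{-1}t^{1-r/d}\}.
\]
Since $\theta=1-r/p<1-r/d$, the norm of $u$ in $(X_r,X_\infty)_{\theta,p}$ is at most $C\eps^{-\theta/(1-r/d)}=o(\eps^{-1})$.
\end{example}

\section{Interpolation for all intermediate exponents}\label{sec:scale}

\begin{proof}[Proof of Theorem \ref{th:scale}]
Suppose that $F$ is $\tau$-thick for all $0\le\tau<d-r$. Then \eqref{eq:H} holds for every $p\in(r,q)$ by Remark \ref{rem:thick}, and Theorem \ref{th:main} gives \eqref{eq:real}.

Conversely, assume \eqref{eq:real} for all $p\in(r,q)$. By Theorem \ref{th:main} we may assume that $d<q<\infty$. Let $\tau_*$ be the supremum of the numbers $\tau$ for which $F$ is $\tau$-thick. Note that $F$ is $\tau$-thick for all $0\le\tau<\tau_*$. Suppose that $\tau_*<d-r$, and put $p=d-\tau_*\in(r,d]$. We use the constructions of Subsection \ref{sec:nec} with this $p$. As $q>d$, we have $\kappa(S)\approx1$ for every cube $S$ which meets $F$.

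Let $x\in F$ and $\rho=2^{-k}\le1$. We perform $N$ rounds of subdivision on the dyadic cubes of side length $\rho$ which meet $\overline B(x,\rho)$. Suppose that all the resulting cubes are light. Those of them which meet $F$ cover $F\cap\overline B(x,\rho)$. For $\tau'=(\tau_*-1/L)_+$ we get from \eqref{eq:rounds} that
\[
\sum_{S\cap F\ne\emptyset}\Big(\frac{l(S)}\rho\Big)^{\tau'}\le2^N\sum_{S\cap F\ne\emptyset}\Big(\frac{l(S)}\rho\Big)^{d-p}\lesssim2^{(1-p)N}.
\]
Since $F$ is $\tau'$-thick, this is impossible for a sufficiently large $N$, independent of $x$ and $\rho$.

Thus there is a heavy cube $S$ with $l(S)\approx\rho$ and $5S\subseteq\overline B(x,C\rho)$. The measure from Lemma \ref{lem:improve} shows that $\mathcal H^\tau_\infty(F\cap\overline B(x,C\rho))\gtrsim\rho^\tau$ for a fixed $\tau>d-p=\tau_*$. So $F$ is $\tau$-thick, which contradicts the definition of $\tau_*$.
\end{proof}

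\section{Application: mixed boundary conditions}\label{sec:mixed}

Let $O\subset\R^d$ be a bounded Lipschitz domain and let $\Gamma\subseteq\overline O$ be any closed set. For $1\le a\le\infty$ we denote by $W^{1,a}_\Gamma(O)$ the closure in $W^{1,a}(O)$ of the Lipschitz functions on $\overline O$ which vanish on $\Gamma$.

\begin{theorem}
Let $1\le r<p<q\le\infty$. The identity
\[
\big(W^{1,r}_\Gamma(O),W^{1,q}_\Gamma(O)\big)_{\theta,p}=W^{1,p}_\Gamma(O)
\]
holds if and only if $\Omega=\R^d\setminus\Gamma$ satisfies \eqref{eq:H}. For $q<\infty$ the same is true for the complex method.
\end{theorem}

\begin{proof}
By Stein's theorem \cite[Chapter VI]{Stein} there is a linear extension operator $\mathcal E$ which is bounded from $W^{1,a}(O)$ to $W^{1,a}(\R^d)$ for all $1\le a\le\infty$. After multiplication by a cutoff function we may assume that its values have compact support. The map $u\mapsto(u|_O,\,u-\mathcal E(u|_O))$ is an isomorphism
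\[
W^{1,a}_0(\R^d\setminus\Gamma)\longrightarrow W^{1,a}_\Gamma(O)\oplus W^{1,a}_0(\R^d\setminus\overline O),
\]
with inverse $(f,g)\mapsto\mathcal Ef+g$. Indeed, both maps are bounded, and they take Lipschitz functions to Lipschitz functions vanishing on the required sets. Neither map depends on $a$. The set $\overline O$ is $d$-thick, so by Remark \ref{rem:thick} and Theorem \ref{th:main} the second summands satisfy the interpolation identities. Therefore the first summands satisfy them if and only if the spaces $W^{1,a}_0(\R^d\setminus\Gamma)$ do, and Theorem \ref{th:main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} E.~Acerbi and N.~Fusco. Semicontinuity problems in the calculus of variations. \emph{Arch. Rational Mech. Anal.}, 86:125--145, 1984.

\bibitem{AH} D.~R. Adams and L.~I. Hedberg. \emph{Function Spaces and Potential Theory}. Springer, 1996.

\bibitem{AP} K.~Adimurthi and N.~C. Phuc. Global Lorentz and Lorentz--Morrey estimates below the natural exponent for quasilinear equations. arXiv:1412.4833.

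\bibitem{ABHR} P.~Auscher, N.~Badr, R.~Haller-Dintelmann, and J.~Rehberg. The square root problem for second-order, divergence form operators with mixed boundary conditions on $L^p$. \emph{J. Evol. Equ.}, 15:165--208, 2015.

\bibitem{Badr} N.~Badr. Real interpolation of Sobolev spaces associated to a weight. \emph{Potential Anal.}, 31:345--374, 2009.

\bibitem{BE} S.~Bechtel and M.~Egert. Interpolation theory for Sobolev functions with partially vanishing trace on irregular open sets. \emph{J. Fourier Anal. Appl.}, 25:2733--2781, 2019.

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om. \emph{Interpolation Spaces. An Introduction}. Springer, 1976.

\bibitem{BMMM} K.~Brewster, D.~Mitrea, I.~Mitrea, and M.~Mitrea. Extending Sobolev functions with partially vanishing traces from locally $(\varepsilon,\delta)$-domains and applications to mixed boundary problems. \emph{J. Funct. Anal.}, 266:4314--4421, 2014.

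\bibitem{DS} R.~DeVore and K.~Scherer. Interpolation of linear operators on Sobolev spaces. \emph{Ann. of Math.}, 109:583--599, 1979.

\bibitem{GGKR} J.~A. Griepentrog, K.~Gr\"oger, H.-C. Kaiser, and J.~Rehberg. Interpolation for function spaces related to mixed boundary value problems. \emph{Math. Nachr.}, 241:110--120, 2002.

\bibitem{Haj} P.~Haj\l asz. Pointwise Hardy inequalities. \emph{Proc. Amer. Math. Soc.}, 127:417--423, 1999.

\bibitem{HJKR} R.~Haller-Dintelmann, A.~Jonsson, D.~Knees, and J.~Rehberg. Elliptic and parabolic regularity for second-order divergence operators with mixed boundary conditions. \emph{Math. Methods Appl. Sci.}, 39:5007--5026, 2016.

\bibitem{KM} J.~Kinnunen and O.~Martio. Hardy's inequalities for Sobolev functions. \emph{Math. Res. Lett.}, 4:489--500, 1997.

\bibitem{KZ} P.~Koskela and X.~Zhong. Hardy's inequality and the boundary size. \emph{Proc. Amer. Math. Soc.}, 131:1151--1158, 2003.

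\bibitem{Lewis} J.~L. Lewis. Uniformly fat sets. \emph{Trans. Amer. Math. Soc.}, 308:177--196, 1988.

\bibitem{Peetre} J.~Peetre. Sur la transformation de Fourier des fonctions \`a valeurs vectorielles. \emph{Rend. Sem. Mat. Univ. Padova}, 42:15--26, 1969.

\bibitem{Stein} E.~M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

\end{thebibliography}

\end{document}
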